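# Thresholded Basis Pursuit: A Short Proof of Optimal Sign Pattern Recovery from Noisy Random Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract**

Thresholded basis pursuit (TBP) fits noisy measurements exactly with a vector of least $\ell_1$ norm and then discards the small entries. Saligrama and Zhao showed that TBP, followed by least squares on fresh data, recovers the signs of a $k$-sparse signal in $\mathbb R^n$ from $O(k\log(n/k))$ Gaussian measurements. We give a short proof of their result for both input and output noise. In each case we bound one coordinate of the error at a time, by an inner product between a Gaussian vector and an LP solution independent of it. Beyond LP duality and elementary Gaussian facts, we quote only the restricted isometry property of Gaussian matrices. The proof also strengthens the result: the least squares step is unnecessary, and for output noise $SNR=\Omega(\log n)$ suffices at every sparsity level $k\le\alpha n$. The original theorem required $\Omega(\log^3 n)$ outside the linear regime.

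## 1 Introduction

Let $x\in\mathbb R^n$ be a fixed signal with $k\ge1$ nonzero entries, each of magnitude at least one. Let $G\in\mathbb R^{m\times n}$ have independent $\mathcal N(0,1/m)$ entries. We wish to recover $\operatorname{sgn}(x)$ in two settings. In the *Output Noise Model*,

$$y=Gx+e,\tag{1}$$

where $e\sim\mathcal N(0,\sigma^2I)$ is independent of $G$ and $SNR=\sigma^{-2}$. In the *Input Noise Model*,

$$y=G(x+w),\tag{2}$$

where $w$ is a fixed perturbation.

Saligrama and Zhao [1] proposed to solve the noiseless $\ell_1$ problem on these data and threshold the answer. For input noise they show that no support element is missed (their Theorem 3.4), and that a further regression removes all false alarms (their Theorem 3.5). For output noise, their Theorem 5.1 gives exact recovery by the two-stage method. It assumes $SNR=\Omega(\log n)$ when $k$ is proportional to $n$, and $SNR=\Omega(\log^3n)$ in general. They leave open whether this gap can be reduced. No decoder succeeds with $SNR=o(\log n)$ [2].

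We prove all three theorems and close the gap. Section 2 describes the algorithm. Section 3 states the results for input noise, and Section 4 proves the main one. Section 5 treats output noise and does not depend on Section 4. The Appendix proves two standard lemmas and derives the statements of [1] from ours.

### 1.1 Notation

We write $S$ for the support of $x$, $g_j$ for the $j$th column of $G$, and $\mathbf 1_j$ for the $j$th coordinate vector. A subscript $T$ restricts to the coordinates or columns in $T$, and a subscript $-j$ deletes the $j$th one. Euler's number is $\mathrm e$.

The restricted isometry constant $\delta_{2\ell}$ of $G$ is the least $\delta$ such that $\big|\|Gv\|_2^2-\|v\|_2^2\big|\le\delta\|v\|_2^2$ for all $2\ell$-sparse $v$. By [3, Theorem 9.2], there is an absolute constant $c_0$, which we take to be at least $500$, such that for integers $1\le\ell\le n$,

$$m\ge c_0\,\ell\log(\mathrm en/\ell)\quad\Longrightarrow\quad\Pr(\delta_{2\ell}>1/7)\le n^{-2}.\tag{3}$$

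**Throughout the paper we assume**

$$c_0\,k\log(\mathrm en/k)\le m<n.\tag{4}$$

For $k\le\alpha n$ with $\alpha$ small, this is the measurement condition of [1], whose absolute constant is likewise unspecified. It implies $m\ge500k$ and $m\ge500\log n$.

We also use the Gaussian tail bound: if $q\sim\mathcal N(0,I/m)$ is independent of $v$, then

$$|\langle v,q\rangle|\le2\|v\|_2\sqrt{\frac{\log n}{m}}\quad\text{with probability at least }1-n^{-2}.\tag{5}$$

### 1.2 Overview of Related Work & Our Contributions

**The original proof:** The argument of [1] follows the optimal basis as the noise grows. It represents $\ker G$ by a second Gaussian matrix and conditions on a signed sum of its rows. Sublinear sparsity needs a separate moment computation and Rudelson's bound on the least singular value of an almost square matrix. Output noise is converted into input noise that depends on $G$, which calls for a further conditioning argument. We need none of these steps, and we treat all sparsity levels together.

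**Basis pursuit on noisy data:** The $\ell_2$ error is well understood [4, 5, 6]. For Model (1), however, it exceeds the coordinatewise error we need by roughly $\sqrt m$, up to logarithms. Descloux and Sardy [7] and Tardivel and Bogdan [8] prove sign recovery by TBP under weaker assumptions on the matrix, for sufficiently strong signals. We know of no earlier proof that TBP alone succeeds at $SNR=\Theta(\log n)$ throughout the range $k\le\alpha n$.

**Other decoders:** Ndaoud and Tsybakov [9] attain the optimal scaling by splitting the sample and debiasing square-root SLOPE. Their debiasing step is short, but it rests on a sharp risk bound for that estimator. Chen, Li, Tian and Zhu [10] obtain $\ell_\infty$ guarantees for a three-stage method. Bellec and Zhang [11] bound the $\ell_\infty$ error of the LASSO with a tuned penalty by Gaussian interpolation. These results do not cover the linear program studied here.

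**Ideas we borrow:** Linearizing the $\ell_1$ norm on the support comes from [1, Lemma 4.4]. Solving an auxiliary problem and checking its signs afterwards follows the witness method of [12]. Leaving out a column is familiar from work on the debiased LASSO [13], and treating the noise as an extra column from Gaussian comparison arguments [14].

Three of our lemmas are known, and we reprove them. Lemma 3.1 is the block argument of [15], in the form of [3, Theorem 6.9]. Lemma 4.1 is the usual general position argument (see [16]). Lemma 5.2 is Gluskin's bound [17], which Wojtaszczyk [4] applied to noisy basis pursuit. We prove it by the classical facet count for random polytopes.

Our contribution is the pair of coordinatewise arguments outlined in the next section.

## 2 The Thresholded Basis Pursuit Algorithm

**Step 1:** Find $\hat x$ minimizing $\|\beta\|_1$ subject to $G\beta=y$.

**Step 2:** Replace by zero each entry with $|\hat x_j|<1/2$.

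The variant *TBP+OLS* of [1] then takes $2m$ fresh measurements, runs least squares on the surviving coordinates, and thresholds again at $1/2$.

If $\|\hat x-x\|_\infty<1/2$, then TBP returns the correct sign pattern. We bound $|\hat x_j-x_j|$ as follows.

**(A) Input noise: leave out a row.** Once the signs on a set $T\ni j$ are fixed, the objective is constant along a direction close to $\mathbf 1_j$. After a rotation of the rows, one equation determines the error in that direction. The rest of the *primal* solution is independent of that equation.

**(B) Output noise: leave out a column.** Pin the $j$th coordinate at $x_j+t$. The remaining program sees $e$ and $g_j$ only through $e-tg_j$. Its *dual* solution is therefore independent of the complementary combination of $e$ and $g_j$. With high probability this dual solution certifies that moving beyond $x_j+t$ increases the cost.

## 3 Input Noise Case

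### 3.1 A Null Space Inequality

Both noise models use the fact that vectors in $\ker G$ are spread out.

**Lemma 3.1.** *Suppose $\delta_{2\ell}\le1/7$. If $Gh=0$ and $|T|\le\ell$, then*

$$\|h_T\|_2\le\frac{\|h\|_1}{6\sqrt\ell},\qquad\|h_T\|_1\le\frac{\|h\|_1}{6},\qquad\|h\|_2\le\frac{\|h\|_1}{2\sqrt\ell}.$$

*Proof.* See Section 6.1. □

### 3.2 Sign Pattern Recovery

**Theorem 3.2.** *In Model (2), put*

$$\Delta=\|w\|_1\left(\frac2k+7\sqrt{\frac{\log n}{km}}\right),$$

*and suppose $\|w\|_\infty+\Delta<1/2$. With probability at least $1-3/n$, we have $\|\hat x-x\|_\infty\le\|w\|_\infty+\Delta$, and hence TBP recovers $\operatorname{sgn}(x)$.*

*Proof.* See Section 4. □

The next corollary contains Theorems 3.4 and 3.5 of [1], with their explicit noise levels. These involve a constant $C_s$, which exceeds $9$ by [1, Eq. 49]. We use only $C_s\ge3$.

**Corollary 3.3.** *Let $C=n/m$ and $D=(1-\sqrt{1-1/C})^{-1}$. Assume one of the following.*

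**(A)** *$\alpha n/2\le k\le\alpha n$ and*

$$\|w\|_\infty\le\epsilon_0:=\frac12\left(1+\frac{2\sqrt2\,DC_s}{\alpha}+\frac{4DC_s}{\sqrt\alpha}\sqrt{\frac{C\log n}{C-1}}\right)^{-1}.$$

**(B)** *$\|w\|_\infty\le1/(5C_s\sqrt{\log n})$ and $\|w\|_1\le k/\log n$.*

*Then TBP and TBP+OLS both recover $\operatorname{sgn}(x)$ with probability at least $1-4/n$.*

*Proof.* See Section 6.3. □

*Remark 3.1.* Each failure bound in the three theorems of [1] exceeds $1/\sqrt{\pi\log n}$. Ours are at most $7/n$, which is smaller since $n>500$.

## 4 Proof of Theorem 3.2: Leaving Out a Row

For $s\in\{0,\pm1\}^n$ with support $T$, consider the program

$$(P_s)\qquad\text{minimize}\quad f_s(\beta):=\langle s,\beta\rangle+\|\beta_{T^c}\|_1\quad\text{subject to}\quad G\beta=y.$$

We have $f_s(\beta)\le\|\beta\|_1$, with equality when $\beta$ has signs $s$ on $T$. Basis pursuit is $(P_0)$. Put $z=x+w$, so that the feasible points are the vectors $z+h$ with $Gh=0$.

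### 4.1 The Linearized Programs

**Lemma 4.1.** *Almost surely, each $(P_s)$ has at most one solution.*

*Proof.* By complementary slackness, all solutions are supported in $J=\{i:|\langle\pi,g_i\rangle|=1\}$, where $\pi$ is one dual solution. Almost surely, any $m$ columns of $G$ are linearly independent. Any $m$ equations $\langle\pi,g_i\rangle=\pm1$ then determine $\pi$, and a further, independent column satisfies such an equation with probability zero. So $|J|\le m$ and $G_J$ is injective. □

**Lemma 4.2.** *Fix $s$ and a unit vector $d\perp s$ supported in $T$. With probability at least $1-n^{-2}$, the solution $z+h$ of $(P_s)$, if it exists, satisfies*

$$|\langle h,d\rangle|\,\|Gd\|_2\le2\|h\|_2\sqrt{\frac{\log n}{m}}.$$

*Proof.* Condition on $g=Gd$, which is independent of the restriction $H$ of $G$ to $d^\perp$. Let $\Pi$ be the orthogonal projection onto $g^\perp$. Then $q=H^\top g/\|g\|_2$ is a $\mathcal N(0,I/m)$ vector in $d^\perp$, independent of $\Pi H$.

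Write $h=v+\theta d$ with $v\perp d$. The constraint $Gh=0$ becomes

$$\Pi Hv=0,\qquad\theta\|g\|_2=-\langle v,q\rangle.$$

The objective does not depend on $\theta$, and the second equation can be solved for $\theta$ whatever $v$ is. Hence $v$ is the unique minimizer of $f_s(z+v)$ on $\ker\Pi H$. It is a function of $\Pi H$ (set it to zero when there is no unique minimizer), and so is independent of $q$. Apply (5) and use $\|v\|_2\le\|h\|_2$. □

### 4.2 Completing the Proof

Let $s^0=\operatorname{sgn}(x)$. We use the following pairs $(s,j)$, of which there are at most $2n$:

$$(s^0,j)\ \text{ for }j\in S,\qquad(s^0\pm\mathbf 1_j,\,j)\ \text{ for }j\notin S.$$

For each pair, let $d=\mathbf 1_j-s_js/|T|$. This is the projection of $\mathbf 1_j$ onto $s^\perp$, so $\|d\|_2\le1$. With probability at least $1-3/n$, we have $\delta_{2k}\le1/7$, and the bound of Lemma 4.2 holds for $d/\|d\|_2$ in every pair with $d\ne0$. We work on this event.

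**(1) Size of the error.** Each pair has $S\subseteq T$ and $k\le|T|\le2k$. For $h\in\ker G$, Lemma 3.1 gives $\|h_T\|_1\le\|h\|_1/3$. Since $z_{T^c}=w_{T^c}$,

$$f_s(z+h)-f_s(z)\ge\|h_{T^c}\|_1-\|h_T\|_1-2\|w\|_1\ge\tfrac13\|h\|_1-2\|w\|_1.$$

So $(P_s)$ has a solution $z+h$, and $\|h\|_1\le6\|w\|_1$. Consequently $\|h_T\|_1\le2\|w\|_1$ and $\|h\|_2\le3\|w\|_1/\sqrt k$.

**(2) One coordinate.** The vector $d$ is $2k$-sparse, so $\|Gd\|_2^2\ge\frac67\|d\|_2^2$. Lemma 4.2 now gives

$$|h_j|\le\frac{|\langle s,h\rangle|}{|T|}+|\langle h,d\rangle|\le\frac{\|h_T\|_1}{k}+2\sqrt{\frac76}\,\|h\|_2\sqrt{\frac{\log n}{m}}\le\Delta.$$

Thus, for each pair $(s,j)$, the solution $\beta$ of $(P_s)$ satisfies

$$|\beta_j-x_j|\le\|w\|_\infty+\Delta<\tfrac12.\tag{6}$$

**(3) Return to basis pursuit.** By (6), the solution $\beta$ of $(P_{s^0})$ has signs $s^0$ on $S$. Every feasible $\beta'$ therefore satisfies

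$$\|\beta'\|_1\ge f_{s^0}(\beta')\ge f_{s^0}(\beta)=\|\beta\|_1.$$

So $\hat x=\beta$, and $\hat x$ obeys (6) for all $j\in S$.

Now let $j\notin S$. If $\hat x_j=0$ there is nothing to prove. Otherwise take $s=s^0+\operatorname{sgn}(\hat x_j)\mathbf 1_j$. Near $\hat x$ the function $f_s$ equals the $\ell_1$ norm, so $\hat x$ is a local minimizer of $(P_s)$. By convexity it is the solution, and (6) applies again. □

## 5 Output Noise Model

The following theorem contains both parts of [1, Theorem 5.1].

**Theorem 5.1.** *For every $C>1$ there is a constant $A$ such that, in Model (1) with $n\ge Cm$,*

$$\|\hat x-x\|_\infty\le A\sigma\sqrt{\log n}\qquad\text{with probability at least }1-6/n.$$

*If $SNR>4A^2\log n$, then TBP and TBP+OLS both recover $\operatorname{sgn}(x)$ with probability at least $1-7/n$.*

*Remark 5.1.* For a small absolute $\alpha$ and any $k\le\alpha n$, one may take $m=\lceil c_0k\log(\mathrm en/k)\rceil$ and $C=2$, so that $A$ is absolute. The constants of [1] also depend on a ratio $C=n/m>1$. Some separation of $m$ from $n$ is necessary: when $m=n$, each entry of the error $G^{-1}e$ is $\sigma\sqrt n$ times a Cauchy variable.

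We need a bound on the dual feasible set. Put $L=\log(\mathrm en/m)$, so that $1\le L\le\log n$, and let

$$K_j=\{\pi\in\mathbb R^m:\ |\langle\pi,g_i\rangle|\le1\text{ for all }i\ne j\}.$$

**Lemma 5.2.** *There is $R=R(C)$ such that, for $n\ge Cm$ and each $j$, the set $K_j$ lies in the ball $\|\pi\|_2\le R\sqrt{m/L}$ with probability at least $1-\mathrm e^{-m}$.*

*Proof.* See Section 6.2. □

*Proof of Theorem 5.1.* We use restricted isometry at an order matched to $m$. Fix $c\in(0,1)$ with $c_0c\,(2+\log(1/c))\le1$, and put $u=cm/L$. Then

$$c_0u\log(\mathrm en/u)=c_0cm\,\frac{L+\log L+\log(1/c)}{L}\le m.$$

Since $u\log(\mathrm en/u)$ increases on $(0,n]$, fact (3) applies to $\ell=\max\{k,\lfloor u\rfloor\}$. Also $\ell\ge u/2$, that is, $m/L\le2\ell/c$.

Let $A=3(1+2R)/\sqrt c$ and $t=A\sigma\sqrt{\log n}$. Fix $j$. We show that

$$\Pr(\hat x_j>x_j+t)\le3n^{-2}.\tag{7}$$

**(1) Rotate.** Put $\nu=\sigma\sqrt m$ and $\rho=\sqrt{\nu^2+t^2}$. The vectors $e/\nu$ and $g_j$ are independent $\mathcal N(0,I/m)$. By rotation invariance, so are

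$$p=\frac{e-tg_j}{\rho},\qquad q=\frac{te/\nu+\nu g_j}{\rho},\qquad\text{and}\qquad\rho g_j=\nu q-tp.\tag{8}$$

Let $B$ be $G$ with its $j$th column replaced by $p$. It has the law of $G$ and is independent of $q$.

Pin the $j$th coordinate at $x_j+t$. The other coordinates must then fit $b=y-(x_j+t)g_j=G_{-j}x_{-j}+\rho p$. By LP duality, their least cost is

$$\Phi=\min\{\|\beta\|_1:G_{-j}\beta=b\}=\max\{\langle\pi,b\rangle:\pi\in K_j\}.$$

Choose optimal $\beta$ and $\pi$ as functions of $B$. By (3), Lemma 5.2 and (5), the following hold together with probability at least $1-3n^{-2}$:

$$\delta_{2\ell}(B)\le\frac17,\qquad\|\pi\|_2\le R\sqrt{\frac mL},\qquad\langle\pi,q\rangle\le2\|\pi\|_2\sqrt{\frac{\log n}{m}}.\tag{9}$$

Assume (9) from now on.

**(2) The dual solution correlates with $p$.** Define $h$ by $h_{-j}=\beta-x_{-j}$ and $h_j=-\rho$. Then $Bh=0$. Since $\pi\in K_j$, we have $\Phi\le\|x_{-j}\|_1+\rho\langle\pi,p\rangle$. The triangle inequality and Lemma 3.1 give

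$$\rho\langle\pi,p\rangle\ge\|\beta\|_1-\|x_{-j}\|_1\ge\|h\|_1-|h_j|-2\|h_S\|_1\ge\tfrac12\|h\|_1\ge3\sqrt\ell\,|h_j|.$$

Hence $\langle\pi,p\rangle\ge3\sqrt\ell$.

**(3) The optimum cannot pass the pin.** Suppose $\hat x_j=x_j+t+\varepsilon$ with $\varepsilon>0$. Dual feasibility of $\pi$ and optimality of $\hat x$ give

$$\Phi-\varepsilon\langle\pi,g_j\rangle=\langle\pi,G_{-j}\hat x_{-j}\rangle\le\|\hat x_{-j}\|_1\le\Phi+|x_j+t|-|\hat x_j|\le\Phi+\varepsilon.$$

So $\langle\pi,g_j\rangle\ge-1$. By (8), this says $t\langle\pi,p\rangle\le\rho+\nu\langle\pi,q\rangle$. Using Step (2), the bound $\rho\le t\sqrt\ell+\nu$, and then (9), we get

$$2t\sqrt\ell\le\nu+\nu\langle\pi,q\rangle\le\sigma\sqrt{\frac mL}\left(\sqrt L+2R\sqrt{\log n}\right)\le(1+2R)\,\sigma\sqrt{\frac{2\ell\log n}{c}}.$$

This contradicts the choice of $t$, and (7) follows.

Replacing $(x,e)$ by $(-x,-e)$ gives the same bound for $\hat x_j<x_j-t$. A union bound over these $2n$ events proves the error estimate. If $SNR>4A^2\log n$, then $t<1/2$ and TBP succeeds. Section 6.3 shows that the optional regression adds at most $1/n$ to the failure probability. □

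## 6 Appendix

### 6.1 Proof of Lemma 3.1

Sort the coordinates by decreasing $|h_i|$ and cut them into blocks $T_0,T_1,\dots$ of size $\ell$, the last possibly smaller. Each magnitude in a block is at most the average over the previous block. Hence $\sum_{i\ge1}\|h_{T_i}\|_2\le\|h\|_1/\sqrt\ell$.

By polarization, $|\langle Gu,Gv\rangle|\le\frac17\|u\|_2\|v\|_2$ for disjointly supported $\ell$-sparse $u$ and $v$. Therefore

$$\tfrac67\|h_{T_0}\|_2^2\le\|G_{T_0}h_{T_0}\|_2^2=-\sum_{i\ge1}\langle G_{T_0}h_{T_0},G_{T_i}h_{T_i}\rangle\le\tfrac17\|h_{T_0}\|_2\frac{\|h\|_1}{\sqrt\ell}.$$

This gives the first inequality, and Cauchy–Schwarz gives the second. Entries outside $T_0$ then have magnitude at most $\|h\|_1/(6\ell)$. So $\|h\|_2^2\le(\frac1{36}+\frac16)\|h\|_1^2/\ell$, which gives the third. □

### 6.2 Proof of Lemma 5.2

Put $r=(n-1)/m$ and $\phi(a)=\Pr(|Z|\le a)$, where $Z$ is standard normal. Almost surely $K_j$ is a bounded polytope, so the norm attains its maximum over $K_j$ at a vertex.

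Each vertex solves $\langle\pi,g_i\rangle=\pm1$ for some choice of $m$ columns and signs. There are $2^m\binom{n-1}{m}\le(2\mathrm er)^m$ choices. For a fixed choice, the solution is independent of the other $n-1-m$ columns. If its norm exceeds $\sqrt m/a$, it satisfies their constraints with probability at most $\phi(a)^{n-1-m}$. Thus

$$\Pr\left(\max_{\pi\in K_j}\|\pi\|_2>\frac{\sqrt m}{a}\right)\le\left(2\mathrm er\,\phi(a)^{r-1}\right)^m.$$

We choose $a$ so that the base is at most $1/\mathrm e$. Enclosing a square in a disc gives $\phi(a)^2\le1-\mathrm e^{-a^2}$. For $a^2=\frac12\log r$, this yields $\phi(a)^{r-1}\le\exp\big(-\frac{r-1}{2\sqrt r}\big)$, which suffices once $r$ exceeds an absolute constant $r_1\ge2$. For $(1+C)/2\le r\le r_1$, a small constant $a=a(C)$ suffices. Since $L\le\log(2\mathrm er)$, in both cases $a\ge\sqrt L/R$ for a suitable $R(C)$.

Finally, $r\ge C-1/m$, so only finitely many pairs $(m,n)$ have $r<(1+C)/2$. As $K_j$ is almost surely bounded, enlarging $R$ covers them. □

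### 6.3 Proof of Corollary 3.3 and the Regression Step

**TBP.** We check the hypothesis of Theorem 3.2. In case (A), we have $\|w\|_1\le n\epsilon_0$ and $k\ge\alpha n/2$, so

$$\|w\|_\infty+\Delta\le\epsilon_0\left(1+\frac4\alpha+10\sqrt{\frac{C\log n}{\alpha}}\right)<\frac12.\tag{10}$$

The last step uses $C_s\ge3$ and $D=C(1+\sqrt{1-1/C})\ge C>1$. In case (B), the bounds $m\ge500k$ and $\log n>6$ give

$$\|w\|_\infty+\Delta\le\frac1{15\sqrt6}+\frac13+\frac7{\sqrt{3000}}<\frac12.$$

**TBP+OLS.** It remains to check, in both models, that regression on the correct support $S$ preserves the signs. Let $G'$ be the fresh $2m\times n$ matrix with $\mathcal N(0,1/m)$ entries. The least squares error on $S$ is $w_S+(G'_S)^\dagger\xi$. For input noise, $\xi=G'_{S^c}w_{S^c}$. For output noise, $w=0$ and $\xi$ is the fresh noise.

In either case $\xi\sim\mathcal N(0,\tau^2I)$ is independent of $G'_S$, with $\tau^2\le\|w\|_2^2/m$ or $\tau=\sigma$, respectively. Applying (3) to the first $m$ rows gives $\|(G'_S)^\dagger\|^2\le7/6$, except with probability $n^{-2}$. The Gaussian tail bound and a union bound over $S$ then show that, with probability at least $1-1/n$, every entry of the error has magnitude at most

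$$\|w\|_\infty+3\tau\sqrt{\log n}.$$

This is below $1/2$ in each setting:

- In case (A), $\tau\le\epsilon_0\sqrt C$, and (10) applies.
- In case (B), $\|w\|_2^2\le\|w\|_\infty\|w\|_1\le k/\log n$, so the second term is at most $3\sqrt{k/m}<1/7$.
- In Theorem 5.1, $A\ge3$, so $3\sigma\sqrt{\log n}\le t<1/2$. □

## References

[1] V. Saligrama and M. Zhao, "Thresholded basis pursuit: An LP algorithm for achieving optimal support recovery for sparse and approximately sparse signals from noisy random measurements," arXiv:0809.4883.

[2] S. Aeron, V. Saligrama and M. Zhao, "Information theoretic bounds for compressed sensing," arXiv:0804.3439.

[3] S. Foucart and H. Rauhut, *A Mathematical Introduction to Compressive Sensing*, Birkhäuser, 2013.

[4] P. Wojtaszczyk, "Stability and instance optimality for Gaussian measurements in compressed sensing," *Found. Comput. Math.* 10, 2010.

[5] G. Wang, K. Donhauser and F. Yang, "Tight bounds for minimum $\ell_1$-norm interpolation of noisy data," arXiv:2111.05987.

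[6] G. Kur and R. Pathak, "Minimum norm interpolation via the local theory of Banach spaces: The role of Gaussianity," arXiv:2607.07694.

[7] P. Descloux and S. Sardy, "Model selection with Lasso-Zero: Adding straw to the haystack to better find needles," arXiv:1805.05133.

[8] P. Tardivel and M. Bogdan, "On the sign recovery by LASSO, thresholded LASSO and thresholded Basis Pursuit Denoising," arXiv:1812.05723.

[9] M. Ndaoud and A. B. Tsybakov, "Optimal variable selection and adaptive noisy compressed sensing," arXiv:1809.03145.

[10] Z. Chen, J. Li, K. Tian and Y. Zhu, "Separating oblivious and adaptive models of variable selection," arXiv:2602.16568.

[11] P. C. Bellec and C.-H. Zhang, "De-biasing the Lasso with degrees-of-freedom adjustment," arXiv:1902.08885.

[12] M. J. Wainwright, "Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso)," *IEEE Trans. Inform. Theory* 55, 2009.

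[13] A. Javanmard and A. Montanari, "De-biasing the Lasso: Optimal sample size for Gaussian designs," arXiv:1508.02757.

[14] M. Stojnic, "A framework to characterize performance of LASSO algorithms," arXiv:1303.7291.

[15] E. Candès, J. Romberg and T. Tao, "Stable signal recovery from incomplete and inaccurate measurements," *Comm. Pure Appl. Math.* 59, 2006.

[16] R. J. Tibshirani, "The lasso problem and uniqueness," *Electron. J. Stat.* 7, 2013.

[17] E. D. Gluskin, "Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces," *Math. USSR-Sb.* 64, 1989.
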